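\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\Ugl}[1]{\mathcal U(\mathfrak{gl}(#1))}

\begin{document}

\title{A short proof of the central limit theorem\\ for Plancherel representations of $U(\infty)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Borodin and Bufetov that, in the Plancherel
representations of $U(\infty)$, noncommuting central elements of overlapping unitary subgroups
converge to correlated Gaussian Free Fields. Joint moments are written exactly as sums over
permutations, and asymptotic normality follows from the fact that a permutation of $n$ points
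without fixed points has at most $n/2$ cycles.
\end{abstract}

\section{Introduction}

A character of the infinite-dimensional unitary group, restricted to a subgroup $U(I)$ with
$I\subset\mathbb N$ finite, defines a random highest weight. The shifted power sums of this
weight are central elements of the enveloping algebra of $\mathfrak{gl}(I)$. Along a nested
sequence of sets $I$ these elements commute, and for the one-sided Plancherel character the
fluctuations of the resulting random surface are described by the Gaussian Free Field (GFF),
see \cite{BF}.

For sets that merely overlap the power sums do not commute, but the character still assigns an
average to any product of them. Borodin and Bufetov \cite{BB} proved that, after centering and
scaling, these averages converge to the moments of a family of correlated GFFs. The same family
had been found in \cite{Bor} for submatrices of Wigner matrices.

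The proof in \cite{BB} splits differential operators into diagonal and off-diagonal parts and
estimates their products by induction over gluings of graphs, first for one cycle and then for
several. It then passes to power sums using the weight filtration and a change of generators
from \cite{IO}. The nested case is also covered by the method of Schur generating functions
\cite{BG2}, and a time-dependent version of it is treated in \cite{Kuan}. We know of no other
proof for general overlapping sets.

The goal of this note is to prove the full theorem directly. To an element $X$ of the enveloping
algebra we attach the polynomial $X\chi/\chi$, where $\chi$ is the character, and we expand this
polynomial \emph{around the identity matrix}. One residue computation shows that a centered power
sum becomes, to leading order, a linear combination of traces of powers. The joint moments of
such traces are sums over permutations $\tau$, with terms of order $L^{\#\tau+\#(\sigma\tau)-n}$.
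Here $L$ is the large parameter, $\sigma$ is a fixed permutation of $n$ points, and $\#$ counts
cycles. With our choice of expansion point neither $\tau$ nor $\sigma\tau$ has a fixed point.
So every term is bounded, and only those in which both permutations are involutions survive.
These terms form Wick's formula, with the covariance already diagonal. From representation
theory we need only standard facts on $U(N)$: the Harish-Chandra isomorphism and Weyl's character
formula.

Several ingredients come from earlier work. The polynomial $X\chi/\chi$ is a form of the normal
ordering used in \cite{KO,BB}. The operators in the proof of Lemma~\ref{linear} are those of
Bufetov and Gorin \cite{BG1,BG2}, and linearizing power sums in better adapted generators goes
back to Kerov, see \cite{IO}. An expansion of the same state over set partitions, for uncentered
monomials, appears in \cite[Section 4]{Kuan}. Counting free indices by cycles of a product of
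permutations is standard for random matrices, see \cite{MN}, and the surviving terms are analogous
to the diagrams that diagonalize the Wishart covariance in \cite{KMS}. Proposition~\ref{fourier}
is the usual Chebyshev expansion of a logarithmic kernel, cf.\ \cite{Bor}.

Section~\ref{prelim} fixes notation, and Section~\ref{statement} states the theorem. In
Section~\ref{covariance} we linearize the power sums and put the covariance in diagonal form.
Section~\ref{normality} computes the joint moments and finishes the proof.

\section{Preliminaries}\label{prelim}

\subsection{The Plancherel character and its state}

Fix $\gamma>0$, let $L$ be a large parameter, and put $t=\gamma L$. The \emph{one-sided
Plancherel character} of $U(\infty)$ is
\[
\chi(g)=\exp\bigl(t\tr(g-1)\bigr).
\]
For a finite set $K\subset\mathbb N$ let $\Mat(K)$ be the space of complex matrices with rows and
columns indexed by $K$, and let $e_{ij}$ be the matrix units. We view $\chi$ as an entire function
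on $\Mat(K)$. The universal enveloping algebra $\Ugl{K}$ acts on such functions by left-invariant
differential operators; its generators act by
$(E_{ij}F)(g)=\frac{d}{d\varepsilon}F(g(1+\varepsilon e_{ij}))\big|_{\varepsilon=0}$. The formula
\[
\langle X\rangle=(X\chi)(1)
\]
is consistent with enlarging $K$, and it defines the \emph{state} on
$\Ugl{\infty}=\bigcup_K\Ugl{K}$.

A family $\{X_a\}$ of elements depending on $L$ converges \emph{in the sense of states} to a
family of random variables $\{\xi_a\}$ if
$\langle X_{a_1}\cdots X_{a_m}\rangle\to\mathbf E\,\xi_{a_1}\cdots\xi_{a_m}$ as $L\to\infty$, for
every finite sequence of indices $a_1,\dots,a_m$.

\subsection{Shifted power sums}

The facts on $U(N)$ used here can be found in \cite{GW}. Let $|I|=N$. The irreducible character of
$U(I)$ with highest weight $\lambda$ is given by Weyl's formula
\begin{equation}\label{weyl}
s_\lambda(g)=\frac{\det\bigl[g_j^{\lambda_i+N-i}\bigr]_{i,j=1}^N}{\prod_{i<j}(g_i-g_j)},
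\end{equation}
where $g_1,\dots,g_N$ are the eigenvalues of $g$. Decomposing each power of $\tr g$ into
irreducible characters, we get
\begin{equation}\label{decomp}
\chi(g)=\sum_\lambda \mathbf P_I(\lambda)\,\frac{s_\lambda(g)}{s_\lambda(1)},\qquad g\in\Mat(I),
\end{equation}
where $\mathbf P_I$ is a probability measure on partitions with at most $N$ rows. For $k\ge1$ the
\emph{shifted power sum} is
\[
p_{k,I}(\lambda)=\sum_{i=1}^N\Bigl(\bigl(\lambda_i-i+\tfrac12\bigr)^k-\bigl(-i+\tfrac12\bigr)^k\Bigr).
\]
By the Harish-Chandra isomorphism, a unique central element of $\Ugl{I}$ acts by the scalar
$p_{k,I}(\lambda)$ in the representation with highest weight $\lambda$, for all $\lambda$. We denote
it by $p_{k,I}$ as well. As a differential operator it multiplies $s_\lambda$ by $p_{k,I}(\lambda)$.
It preserves degrees, so it can be applied to \eqref{decomp} term by term. In particular,
$\langle p_{k,I}\rangle=\mathbf E\,p_{k,I}$.

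\subsection{Symbols}

Let $X\in\Ugl{I}$ and $K\supset I$. For $B\in\Mat(K)$ let $\partial_B$ be the matrix whose $(i,j)$
entry is $\partial/\partial B_{ji}$. There is a polynomial $P_X$, involving only the entries indexed
by $I\times I$, such that
\begin{equation}\label{leftinv}
(XF)(g)=P_X(\partial_B)\,F\bigl(g(1+B)\bigr)\Big|_{B=0}
\end{equation}
for all $F$ and $g$. Indeed, at $g=1$ this says that $X$ is a differential operator along
$\Mat(I)$, and left invariance gives the general case.

Since $\chi(g(1+B))=\chi(g)e^{t\tr(gB)}$, we have $(X\chi)(g)=P_X(tg)\chi(g)$. We call the polynomial
\begin{equation}\label{symbol}
\widehat X(Y)=\frac{(X\chi)(1+Y)}{\chi(1+Y)}=P_X\bigl(t(1+Y)\bigr)
\end{equation}
the \emph{symbol} of $X$. It depends only on the submatrix $Y_I=[Y_{ij}]_{i,j\in I}$. Note that
$\widehat X(0)=\langle X\rangle$, so centering $X$ removes the constant term of its symbol.

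For $n\ge1$ put $q_{n,I}(Y)=\tr(Y_I^n)$. A \emph{trace monomial over $I$} is a nonempty product
$q_{n_1,I}\cdots q_{n_l,I}$.

\section{Statement of the main result}\label{statement}

\subsection{Correlated Gaussian Free Fields}

Let $\{A_i\}_{i\in\mathfrak J}$ be a family of sequences, each consisting of distinct natural
numbers and possibly depending on $L$. Let $A_{i,m}$ be the set of the first $m$ terms of $A_i$.
The family is \emph{regular} if the limits
\[
\alpha(i,y;j,y')=\lim_{L\to\infty}L^{-1}\bigl|A_{i,[yL]}\cap A_{j,[y'L]}\bigr|
\]
exist for all $i,j\in\mathfrak J$ and $y,y'>0$.

For $z,w$ in the upper half-plane put
\[
x(z)=\gamma(1-2\operatorname{Re}z),\qquad
G_c(z,w)=\frac1{2\pi}\ln\left|\frac{c/\gamma-zw}{c/\gamma-z\bar w}\right|,
\]
and let $\Gamma_y$ be the upper half of the circle $\gamma|z|^2=y$, oriented counterclockwise.
The \emph{correlated GFFs} $\{\mathfrak G_i\}_{i\in\mathfrak J}$ have covariance kernel%
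\footnote{In \cite{BB} this kernel is first displayed in the form it takes for $\gamma=1$. We use
the normalization of \cite[Theorem 3.2]{BB}, which matches the coordinate $y=\gamma|z|^2$.}
\[
C_{ij}(z,w)=G_c(z,w),\qquad c=\alpha\bigl(i,\gamma|z|^2;j,\gamma|w|^2\bigr).
\]
For $i=j$ this is $-\frac1{2\pi}\ln\left|\frac{z-w}{z-\bar w}\right|$, the kernel of the GFF with
zero boundary conditions. The moments
$\mathcal M_{i,y,k}=\int_{\Gamma_y}x(z)^k\,\mathfrak G_i(z)\,dx(z)$ are, by definition, centered
jointly Gaussian variables with
\[
\mathbf E\,\mathcal M_{i,y,k}\,\mathcal M_{j,y',l}
=\int_{\Gamma_y}\int_{\Gamma_{y'}}x(z)^kx(w)^l\,C_{ij}(z,w)\,dx(w)\,dx(z).
\]
Their existence is checked at the end of Section~\ref{covariance}.

\subsection{Main result}

Let $\lambda$ have law $\mathbf P_I$ with $I=A_{i,[y]}$. The \emph{height function} and its moments
are
\begin{gather*}
H_i(x,y)=\sqrt\pi\,\bigl|\{1\le s\le[y]:\lambda_s-s+\tfrac12\ge x\}\bigr|,\\
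M_{i,y,k}=\int_{-\infty}^\infty x^k\bigl(H_i(Lx,Ly)-\mathbf EH_i(Lx,Ly)\bigr)\,dx.
\end{gather*}
Integrating the contribution of each $s$ separately, we find
\begin{equation}\label{moments}
M_{i,y,k}=\frac{\sqrt\pi}{k+1}\,L^{-k-1}\bigl(p_{k+1,I}-\langle p_{k+1,I}\rangle\bigr),
\qquad I=A_{i,[Ly]}.
\end{equation}
In this way all the $M_{i,y,k}$ become elements of $\Ugl{\infty}$. The next two statements are
Theorems 3.1 and 3.2 of \cite{BB}.

\begin{theorem}\label{main}
For every regular family, $\{M_{i,y,k}\}_{i\in\mathfrak J,\,y>0,\,k\ge0}$ converges in the sense of
states to $\{\mathcal M_{i,y,k}\}_{i\in\mathfrak J,\,y>0,\,k\ge0}$ as $L\to\infty$.
\end{theorem}

By \eqref{moments} and the identity $(k+1)x^k\,dx=d(x^{k+1})$, this is a consequence of the following
theorem.

\begin{theorem}\label{sums}
Let $k_1,\dots,k_m\ge1$, and let $I_1,\dots,I_m\subset\mathbb N$ be finite sets depending on $L$ such
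that
\[
|I_a|/L\to\eta_a>0,\qquad |I_a\cap I_b|/L\to c_{ab}.
\]
Then the elements $X_a=L^{-k_a}\bigl(p_{k_a,I_a}-\langle p_{k_a,I_a}\rangle\bigr)$ converge in the
sense of states to a centered Gaussian vector $(\xi_1,\dots,\xi_m)$ with
\begin{equation}\label{cov}
\mathbf E\,\xi_a\xi_b=\frac1\pi\int_{\Gamma_{\eta_a}}\int_{\Gamma_{\eta_b}}
G_{c_{ab}}(z,w)\,d\bigl(x(w)^{k_b}\bigr)\,d\bigl(x(z)^{k_a}\bigr).
\end{equation}
\end{theorem}

\section{Computation of covariance}\label{covariance}

We write $[u^n]$ for the coefficient of $u^n$ in a Laurent expansion at infinity. Both statements
of this section involve the numbers
\[
\beta_{k,n}(\eta)=[u^n]\Bigl(\gamma+\gamma u+\frac\eta u\Bigr)^k.
\]

\begin{lemma}\label{linear}
Fix $k\ge1$ and let $|I|=N=O(L)$. The symbol of $L^{-k}(p_{k,I}-\langle p_{k,I}\rangle)$ equals
\[
\sum_{n=1}^k\beta_{k,n}(N/L)\,q_{n,I}
\]
plus a linear combination, with coefficients $O(L^{-1})$, of trace monomials over $I$ from a finite
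list that depends only on $k$.
\end{lemma}

\begin{proof}
By continuity it suffices to consider $Y\in\Mat(I)$ with distinct eigenvalues $u_1,\dots,u_N$. Put
$g_j=1+u_j$ and $\Delta=\prod_{i<j}(u_i-u_j)$. By \eqref{weyl}, $\Delta s_\lambda$ is an eigenfunction
of $\sum_j(g_j\partial_{g_j}-N+\frac12)^k$, and the eigenvalue is $p_{k,I}(\lambda)$ plus a constant
independent of $\lambda$. Apply this to \eqref{decomp} and move $\chi=\prod_je^{tu_j}$ to the left of
the derivatives. We obtain
\begin{equation}\label{radial}
\widehat p_{k,I}+\mathrm{const}=\frac1\Delta\sum_{j=1}^ND_{u_j}^k\Delta,\qquad
D_u=(1+u)(\partial_u+t)-N+\tfrac12 .
\end{equation}

Write $D_u^k=\sum_{r=0}^k\phi_r(u)\partial_u^r$, where the $\phi_r$ are polynomials in $u,t,N$. The
operator $D_u$ has total degree one in $(\partial_u,t,N)$, and commuting $\partial_u$ past $u$ produces
only terms of lower degree. Hence $\phi_r$ has degree at most $k-r$ in $(t,N)$, and
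\begin{equation}\label{top}
\sum_{r=0}^k\phi_r(u)\Bigl(\frac Nu\Bigr)^r
=\Bigl((1+u)\Bigl(\frac Nu+t\Bigr)-N\Bigr)^k+\dots
=\Bigl(t+tu+\frac Nu\Bigr)^k+\dots,
\end{equation}
where the dots have degree less than $k$ in $(t,N)$.

Let $\Pi(u)=\prod_j(u-u_j)$. As a function of $u_j$, $\Delta$ is proportional to
$\prod_{i\ne j}(u_j-u_i)$, so
\[
\frac{\partial_{u_j}^r\Delta}{\Delta}=\frac{\Pi^{(r+1)}(u_j)}{(r+1)\Pi'(u_j)}
=\operatorname*{Res}_{u=u_j}\frac{\Pi^{(r+1)}(u)}{(r+1)\Pi(u)}.
\]
Also $\Pi'/\Pi=N/u+Q$, where $Q=\sum_{n\ge1}q_{n,I}\,u^{-n-1}$, and therefore
$\Pi^{(r+1)}/\Pi=(\partial_u+N/u+Q)^{r+1}1$. Summing the residues, we see that \eqref{radial} equals
\[
[u^{-1}]\sum_{r=0}^k\frac{\phi_r(u)}{r+1}\Bigl(\partial_u+\frac Nu+Q\Bigr)^{r+1}1 .
\]
This is a polynomial in $t,N$ and finitely many $q_{n,I}$, and it depends only on $k$.

Expand the $(r+1)$-st power. The terms without $Q$ give the value at $Y=0$, which centering removes.
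A term containing $Q$ has degree at most $r$ in $N$, with equality only if its other $r$ factors all
equal $N/u$. The terms of this last kind add up to $(r+1)(N/u)^rQ$. By \eqref{top},
\[
\widehat p_{k,I}-\widehat p_{k,I}(0)=[u^{-1}]\,Q\cdot\Bigl(t+tu+\frac Nu\Bigr)^k+\dots,
\]
where the dots are trace monomials whose coefficients have degree less than $k$ in $(t,N)$. It
remains to divide by $L^k$.
\end{proof}

\begin{proposition}\label{fourier}
The right-hand side of \eqref{cov} equals
\begin{equation}\label{series}
S_{ab}=\sum_{n=1}^{\min(k_a,k_b)}n\Bigl(\frac{c_{ab}}\gamma\Bigr)^n
\beta_{k_a,n}(\eta_a)\,\beta_{k_b,n}(\eta_b).
\end{equation}
\end{proposition}

\begin{proof}
Put $R_a=\sqrt{\eta_a/\gamma}$, $z=R_ae^{i\theta}$, $w=R_be^{i\varphi}$, and
$\rho=c_{ab}/(\gamma R_aR_b)$. Then $0\le\rho\le1$. The series
$\ln|\rho-e^{i\psi}|=-\sum_{n\ge1}\rho^n\cos(n\psi)/n$ converges in $L^2$, also for $\rho=1$. Taking
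$\psi=\theta\pm\varphi$ gives
\[
G_{c_{ab}}(z,w)=\frac1\pi\sum_{n\ge1}\frac{\rho^n}n\sin n\theta\,\sin n\varphi .
\]
On the circle $|z|=R_a$ we have $x(z)=\gamma-\gamma z-\eta_a/z$. Thus $x(z)^{k_a}$ is an even function
of $\theta$ whose $n$-th Fourier coefficient is $(-R_a)^n\beta_{k_a,n}(\eta_a)$, and
\[
\int_{\Gamma_{\eta_a}}\sin n\theta\;d\bigl(x(z)^{k_a}\bigr)
=-n\int_0^\pi x(z)^{k_a}\cos n\theta\,d\theta
=-\pi n(-R_a)^n\beta_{k_a,n}(\eta_a).
\]
The same holds for $w$. Termwise integration and $\rho R_aR_b=c_{ab}/\gamma$ give \eqref{series}.
\end{proof}

The matrix $[c_{ab}]$ is a limit of Gram matrices, so it and its entrywise powers are positive
semidefinite. By \eqref{series}, so is $[S_{ab}]$. Hence the Gaussian families in
Section~\ref{statement} exist.

\section{Proof of asymptotic normality}\label{normality}

Let $I_1,\dots,I_m$ be as in Theorem~\ref{sums}, and let $K$ be their union. For polynomials
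$f_1,\dots,f_m$ on $\Mat(K)$ define the multilinear form
\[
[f_1,\dots,f_m]=f_1(t^{-1}\partial_{B_1})\cdots f_m(t^{-1}\partial_{B_m})\,e^{V}
\Big|_{B_1=\dots=B_m=0},
\]
where
\[
V=t\sum_{d\ge2}\ \sum_{a_1<\dots<a_d}\tr(B_{a_1}\cdots B_{a_d}).
\]

\begin{lemma}\label{product}
For any $X_1,\dots,X_m\in\Ugl{K}$ we have
$\langle X_1\cdots X_m\rangle=[\widehat X_1,\dots,\widehat X_m]$.
\end{lemma}

\begin{proof}
Applying \eqref{leftinv} $m$ times gives
\[
\langle X_1\cdots X_m\rangle=P_{X_1}(\partial_{B_1})\cdots P_{X_m}(\partial_{B_m})\,
\chi\bigl((1+B_1)\cdots(1+B_m)\bigr)\Big|_{B_1=\dots=B_m=0}.
\]
The function being differentiated is $e^{t\tr B_1}\cdots e^{t\tr B_m}e^V$. Moving $e^{t\tr B_a}$ to
the left turns $P_{X_a}(\partial_{B_a})$ into $P_{X_a}(t+\partial_{B_a})$, which is
$\widehat X_a(t^{-1}\partial_{B_a})$ by \eqref{symbol}.
\end{proof}

Let $\mathcal{PM}(m)$ be the set of perfect matchings of $\{1,\dots,m\}$; it is empty for odd $m$.

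\begin{proposition}\label{wick}
For each $a$ let $f_a$ be a trace monomial over $I_a$, with exponents independent of $L$. Then
$[f_1,\dots,f_m]=O(1)$. Moreover,
\begin{equation}\label{wickformula}
[q_{n_1,I_1},\dots,q_{n_m,I_m}]=\sum_{\mu\in\mathcal{PM}(m)}\ \prod_{\{a,b\}\in\mu}
\delta_{n_a,n_b}\,n_a\Bigl(\frac{|I_a\cap I_b|}t\Bigr)^{n_a}+O(L^{-1}).
\end{equation}
\end{proposition}

\begin{proof}
Label the matrix factors in all the traces of $f_1,\dots,f_m$ by $s=1,\dots,n$. Let $f_{a(s)}$ be the
monomial that contains the factor $s$, and let $\sigma(s)$ be the cyclically next factor in the same
trace. Then
\[
[f_1,\dots,f_m]=t^{-n}\sum_{i_1,\dots,i_n}\
\prod_{s=1}^n\frac{\partial}{\partial(B_{a(s)})_{i_{\sigma(s)}i_s}}\;e^V\Big|_{B_1=\dots=B_m=0},
\qquad i_s\in I_{a(s)}.
\]
A mixed derivative of $e^V$ at zero is a sum over the set partitions of $\{1,\dots,n\}$, in which each
block contributes the corresponding derivative of $V$ at zero. This contribution vanishes unless the
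block can be listed as $s_1,\dots,s_d$ with $d\ge2$ and $a(s_1)<\dots<a(s_d)$. In that case it equals
\[
t\tr\bigl(e_{i_{\sigma(s_1)}i_{s_1}}\cdots e_{i_{\sigma(s_d)}i_{s_d}}\bigr).
\]
Turn each such block into the cycle $(s_1\,\dots\,s_d)$, and call the resulting permutations $\tau$ of
$\{1,\dots,n\}$ \emph{admissible}. The product of the traces over all blocks is $1$ if
$i_s=i_{\sigma\tau(s)}$ for every $s$, and is $0$ otherwise. Summing over the indices gives the exact
formula
\begin{equation}\label{exact}
[f_1,\dots,f_m]=\sum_{\tau\text{ admissible}}t^{\#\tau-n}
\prod_{C\text{ cycle of }\sigma\tau}\ \Bigl|\bigcap_{s\in C}I_{a(s)}\Bigr|.
\end{equation}

The number of terms does not depend on $L$, and the term of $\tau$ is
$O(L^{\#\tau+\#(\sigma\tau)-n})$. Now $\sigma$ preserves $a(s)$, whereas $\tau$ always changes it.
Hence \emph{neither $\tau$ nor $\sigma\tau$ has a fixed point}, and each has at most $n/2$ cycles. So
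every term is $O(1)$, and it is $O(L^{-1})$ unless $\tau$ and $\sigma\tau$ are both involutions.

Now let $f_a=q_{n_a,I_a}$, so that $\sigma$ has one cycle for each $a$, of length $n_a$. For an
involution $\tau$, the condition $(\sigma\tau)^2=1$ reads $\tau\sigma=\sigma^{-1}\tau$. It says that
$\tau$ maps each cycle of $\sigma$ onto a cycle of $\sigma$, reversing the cyclic order. An involution
is admissible exactly when it changes $a(s)$ for every $s$. So the surviving $\tau$ are obtained by
matching the cycles of $\sigma$ in pairs $\{a,b\}$ with $n_a=n_b$, and choosing for each pair one of
the $n_a$ order-reversing bijections. On the $2n_a$ points of a pair, each of $\tau$ and $\sigma\tau$
consists of $n_a$ transpositions joining the two cycles. The pair therefore contributes the factor
$t^{-n_a}|I_a\cap I_b|^{n_a}$ to the term of $\tau$ in \eqref{exact}. This proves \eqref{wickformula}.
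\end{proof}

\begin{proof}[Proof of Theorem~\ref{sums}]
The list of pairs $(k_a,I_a)$ may be reordered and may contain repetitions, so it is enough to find
the limit of $\langle X_1\cdots X_m\rangle$. Apply Lemma~\ref{product} and substitute the symbols from
Lemma~\ref{linear}. By the first claim of Proposition~\ref{wick}, the remainders contribute
$O(L^{-1})$. Thus
\[
\langle X_1\cdots X_m\rangle=\sum_{n_1,\dots,n_m}\ \prod_{a=1}^m\beta_{k_a,n_a}\bigl(|I_a|/L\bigr)
\cdot[q_{n_1,I_1},\dots,q_{n_m,I_m}]+O(L^{-1}),
\]
where $1\le n_a\le k_a$. By \eqref{wickformula} and \eqref{series}, this converges to
\[
\sum_{\mu\in\mathcal{PM}(m)}\ \prod_{\{a,b\}\in\mu}S_{ab}.
\]
By Proposition~\ref{fourier} and Wick's formula, the last sum is $\mathbf E\,\xi_1\cdots\xi_m$. This
proves Theorem~\ref{sums}, and with it Theorem~\ref{main}.
\end{proof}

\end{document}
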